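\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\sr}{\hat{r}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof that the Size-Ramsey Number\\ of Tight Paths is Linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The size-Ramsey number $\sr_s(H)$ of a hypergraph $H$ is the least number of
edges in a hypergraph that cannot be edge-coloured with $s$ colours without
creating a monochromatic~$H$. Han, Kohayakawa, Letzter, Mota, and Parczyk
showed that the $3$-uniform tight path on $n$ vertices satisfies
$\sr_2(P^{(3)}_n)=O(n)$. We give a short proof of their theorem that uses only
Ramsey's theorem, a union bound, depth first search in a graph, and the
pigeonhole principle. The argument works unchanged for every uniformity and
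every number of colours, so it also proves the more general theorem of Letzter,
Pokrovskiy, and Yepremyan on tight paths.
\end{abstract}

\section{Introduction}

Let $G$ and $H$ be hypergraphs and let $s$ be a positive integer. We write
$G\rightarrow(H)_s$ if, however the edges of $G$ are coloured with $s$ colours,
some colour class contains a copy of~$H$. Minimising the number of edges of $G$
gives the \emph{$s$-colour size-Ramsey number}
\begin{align*}
\sr_s(H):=\min\{|E(G)| : G\rightarrow(H)_s\}.
\end{align*}

Settling a problem of Erd\H{o}s~\cite{Er81}, Beck~\cite{Be83} proved that the
path $P_n$ on $n$ vertices satisfies $\sr_2(P_n)=O(n)$. In fact a density
statement is true: there are graphs with $O(n)$ edges in which any prescribed
positive proportion of the edges contains~$P_n$. Alon and Chung~\cite{AlCh88}
constructed such graphs explicitly and with bounded degree. The dependence of
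$\sr_s(P_n)$ on $s$ was recently determined up to a constant factor by Beke, Li,
and Sahasrabudhe~\cite{BLS}.

The \emph{$r$-uniform tight path} $P^{(r)}_n$ has vertex set
$[n]=\{1,\dots,n\}$, and its edges are the sets of $r$ consecutive integers.
Dudek, La Fleur, Mubayi, and R\"odl~\cite{DFMR} raised the question of whether
Beck's theorem extends to tight paths. Their upper bound, like the later one of
Lu and Wang~\cite{LuWang}, is superlinear. The first linear bound is due to Han,
Kohayakawa, Letzter, Mota, and Parczyk.

\begin{theorem}[\cite{HKLMP}]
\label{thm:main}
We have $\sr_2(P^{(3)}_n)=O(n)$.
\end{theorem}

Their proof takes place in a blow-up of a power of an expander. It looks for a
blue path by a search in an auxiliary structure with edges of sizes two and
three, and if this fails it builds a red path by induction and case analysis.
Letzter, Pokrovskiy, and Yepremyan then answered the question in full, through
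an iterative argument that rests on Ramsey-type lemmas for ordered trees.

\begin{theorem}[\cite{LPY21,LPY25}]
\label{thm:general}
For all fixed integers $r\ge2$ and $s\ge1$ we have $\sr_s(P^{(r)}_n)=O(n)$.
\end{theorem}

In this note we give one short proof of both theorems. It reduces them directly
to the density statement for paths in graphs, with no blow-up, induction, or
case analysis. The only result we use without proof is Ramsey's
theorem~\cite{Ra30}: for all positive integers $s$ and $q\ge r$ there is an
integer $m$ with $K^{(r)}_m\rightarrow(K^{(r)}_q)_s$, where $K^{(r)}_m$ is the
complete $r$-uniform hypergraph on $m$ vertices. The least such $m$ is denoted
by $R_s(K^{(r)}_q)$.

Several ingredients come from earlier work. Forming edges from nearby vertices
of a sparse expander goes back to Clemens, Jenssen, Kohayakawa, Morrison, Mota,
Reding, and Roberts~\cite{CJKMMRR}, and the host hypergraphs
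of~\cite{HKLMP,LPY21,LPY25} are of this kind. Placing Ramsey gadgets of constant
size on a sparse random structure, and recording their monochromatic parts in an
auxiliary graph, is a strategy used by Brada\v{c}, Dragani\'c, and
Sudakov~\cite{BDS} for cycles. The lemmas in Section~\ref{sec:graph} are a
version of the density statement of~\cite{Be83,AlCh88}. Their proofs follow
standard lines, using depth first search as in Ben-Eliezer, Krivelevich, and
Sudakov~\cite{BKS} and local sparseness as in Krivelevich~\cite{Kr19}. The step
that appears to be new is to arrange the host in layers joined by perfect
matchings, and then to fix a single matching in every gap but one.

\section{Preliminaries}
\label{sec:prelims}

We first outline the argument for three-uniform paths and two colours, and then
prove the facts about graphs that it needs.

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

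It is enough to find disjoint pairs of vertices $C_1,\dots,C_n$ such that all
the sets $C_i\cup C_{i+1}$ span copies of $K^{(3)}_4$ in one and the same colour.
Let $G$ be a bipartite graph which is a union of boundedly many perfect
matchings and whose dense subgraphs all contain~$P_n$. We take
$m=R_2(K^{(3)}_4)$ layers of vertices and join consecutive layers by copies
of~$G$. On every path that passes once through all the layers we put a complete
$3$-uniform hypergraph.

In any $2$-colouring, each of these paths carries a monochromatic $K^{(3)}_4$.
For a constant proportion of them, the clique has the same colour and lies in
the same four layers. Choose a gap between consecutive layers that has two of
these four layers on each side, and keep just one perfect matching in every
other gap. Following the matchings away from the chosen gap attaches a pair
$C(v)$ to each vertex $v$ on its border, and these pairs are disjoint. For a
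suitable choice of the matchings, a constant proportion of the edges $uv$ across
the gap have the property that $C(u)\cup C(v)$ is a clique of the popular
colour. A long path made of such edges gives the pairs we want.

\subsection{Sparse graphs whose dense subgraphs have long paths}
\label{sec:graph}

Graphs in this note may have parallel edges, which are regarded as distinct and
are counted separately. Throughout this subsection $k$ and $n$ are positive
integers, and
\begin{align}
\label{eq:Nd}
N:=11kn\qquad\text{and}\qquad d:=44k^2.
\end{align}

\begin{lemma}
\label{lem:exists}
There is a bipartite graph $G$ with $N$ vertices in each class, whose edge set
is partitioned into $d$ perfect matchings, with the following property:
\begin{enumerate}[label=\upshape(P\arabic*)]
\item\label{prop:sparse}
Every set of at most $2n$ vertices spans fewer than $2N$ edges.
\end{enumerate}
\end{lemma}

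\begin{proof}
Let $A$ and $B$ be disjoint sets of size $N$, and choose bijections
$\pi_1,\dots,\pi_d\colon A\to B$ independently and uniformly at random. For each
$(x,a)\in A\times[d]$ put an edge between $x$ and $\pi_a(x)$.

Fix $X\subseteq A$ and $Y\subseteq B$ with $|X|+|Y|\le2n$, so that
$|X||Y|\le n^2$. A random bijection sends $q$ given vertices into $Y$ with
probability $\binom{|Y|}{q}/\binom{N}{q}\le(|Y|/N)^q$. By independence, $2N$
given pairs $(x,a)\in X\times[d]$ all satisfy $\pi_a(x)\in Y$ with probability
at most $(|Y|/N)^{2N}$. Hence $X\cup Y$ spans $2N$ or more edges with
probability at most
\begin{align*}
\binom{d|X|}{2N}\left(\frac{|Y|}{N}\right)^{2N}
\le\left(\frac{e\,d\,|X||Y|}{2N^2}\right)^{2N}
\le\left(\frac{2e}{11}\right)^{2N}<2^{-2N}.
\end{align*}
There are at most $2^{2N}$ choices of $(X,Y)$, so~\ref{prop:sparse} holds with
positive probability.
\end{proof}

\begin{lemma}
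\label{lem:path}
Every graph $G$ on $2N$ vertices that satisfies~\ref{prop:sparse} also has the
following property:
\begin{enumerate}[label=\upshape(P\arabic*),start=2]
\item\label{prop:path}
Every spanning subgraph of $G$ with at least $dN/k$ edges contains $P_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a spanning subgraph of $G$ without $P_n$. We run a depth first search
on~$F$, starting with an empty stack and repeating the following step until all
vertices have been visited. If the stack is empty, push any unvisited vertex.
Otherwise push an unvisited neighbour of the top vertex, or pop the top vertex
if it has no such neighbour. A vertex counts as visited once it has been pushed.
The stack is always a path in $F$, so it holds fewer than $n$ vertices.

List the $2N=22kn$ vertices in the order in which they are pushed, and cut the
list into $22k$ blocks of $n$ vertices. Let $Z_i$ consist of the $i$th block
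together with the contents of the stack just before the first vertex of this
block is pushed. Then $|Z_i|\le2n$.

Every edge $uv$ of $F$ lies inside some $Z_i$. Indeed, say that $u$ is pushed
before $v$ and that $v$ is in the $i$th block. As $u$ cannot be popped while $v$
is unvisited, either $u$ is in the $i$th block or it is on the stack when that
block begins. Now~\ref{prop:sparse} gives $|E(F)|<22k\cdot2N=dN/k$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}
\label{sec:proof}

Fix $r\ge2$ and $s\ge1$; Theorem~\ref{thm:main} is the case $r=3$ and $s=2$. Put
\begin{align*}
t:=r-1,\qquad m:=R_s(K^{(r)}_{2t}),\qquad\text{and}\qquad k:=s\binom{m}{2t}.
\end{align*}
Given $n\ge r$, define $N$ and $d$ by~\eqref{eq:Nd}, and note that $m$, $k$, and
$d$ do not depend on~$n$. Let $G$ be the graph from Lemma~\ref{lem:exists}. By
Lemma~\ref{lem:path} it satisfies~\ref{prop:path}.

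Take disjoint sets $V_1,\dots,V_m$ of size $N$, called \emph{layers}, and for
each $i\in[m-1]$ place a copy $G_i$ of $G$ between $V_i$ and $V_{i+1}$. A
\emph{thread} is a path from $V_1$ to $V_m$ consisting of one edge from each of
$G_1,\dots,G_{m-1}$. Since $G$ is $d$-regular, there are exactly $d^{m-1}N$
threads. Let $H$ be the $r$-uniform hypergraph on $V_1\cup\dots\cup V_m$ whose
edges are the $r$-sets of vertices that lie on a common thread. Then
\begin{align*}
|E(H)|\le\binom{m}{r}d^{m-1}N=O(n),
\end{align*}
so it remains to show that $H\rightarrow(P^{(r)}_n)_s$.

Consider any $s$-colouring of the edges of $H$. The vertices of a thread span a
$K^{(r)}_m$ in $H$. By the choice of $m$, we can therefore assign to each thread
a colour $c$ and a set $I\subseteq[m]$ of size $2t$ such that its vertices in
the layers $V_i$ with $i\in I$ span a $K^{(r)}_{2t}$ of colour~$c$. There are $k$
possible pairs $(c,I)$. Fix one that is assigned to at least $d^{m-1}N/k$
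threads, and call these threads \emph{good}. Let $j$ be the $t$th smallest
element of $I$. Thus $t$ elements of $I$ are at most $j$, and the other $t$ are
at least $j+1$.

A \emph{selection} is a choice, for every $i\in[m-1]\setminus\{j\}$, of one of
the $d$ perfect matchings that partition~$G_i$. A thread \emph{follows} a
selection if all its edges outside $G_j$ belong to the chosen matchings. There
are $d^{m-2}$ selections, and each thread follows exactly one of them. So we may
fix a selection that is followed by at least $dN/k$ good threads.

The chosen matchings form $N$ vertex-disjoint paths from $V_1$ to $V_j$ and $N$
vertex-disjoint paths from $V_{j+1}$ to $V_m$, where a path may be a single
vertex. For $v\in V_j\cup V_{j+1}$, let $Q(v)$ be the path among these that
contains $v$, and let $C(v)$ be the set of vertices of $Q(v)$ in the layers
$V_i$ with $i\in I$. The paths $Q(v)$ are pairwise disjoint, so by the choice
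of~$j$,
\begin{align}
\label{eq:disjoint}
\text{the sets $C(v)$ are pairwise disjoint and each has size $t$.}
\end{align}

The threads that follow our selection correspond bijectively to the edges
of~$G_j$: the thread of an edge $uv$ consists of $Q(u)$, that edge, and $Q(v)$.
Let $F$ be the spanning subgraph of $G_j$ formed by the edges whose thread is
good. Then $|E(F)|\ge dN/k$, and by the definition of a good thread,
\begin{align}
\label{eq:clique}
\text{$C(u)\cup C(v)$ spans a $K^{(r)}_{2t}$ of colour $c$ for every edge $uv$ of $F$.}
\end{align}

By~\ref{prop:path}, the graph $F$ contains a path $(v_1,\dots,v_n)$. Write down
the vertices of $C(v_1)$ in any order, then those of $C(v_2)$, and so on up to
$C(v_n)$. By~\eqref{eq:disjoint} this is a sequence of $tn\ge n$ distinct
vertices. Any $t+1=r$ consecutive terms lie in $C(v_i)\cup C(v_{i+1})$ for
some~$i$, and so by~\eqref{eq:clique} they form an edge of colour~$c$. The first
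$n$ terms therefore give a monochromatic $P^{(r)}_n$, which proves both
theorems.\qed

\medskip

The same proof can be run with any fixed $t\ge r-1$. It then yields $n$ distinct
vertices in a sequence such that every $r$-set contained in $t+1$ consecutive
terms is an edge of colour~$c$. Hence fixed powers of paths and of tight paths
also have linear size-Ramsey number for any number of colours, as was first
shown in~\cite{CJKMMRR,HJKMR} for graphs and in~\cite{LPY21} for hypergraphs.

\end{document}
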